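\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\setcitestyle{authoryear,open={(},close={)}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}^*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vst}{\vspace{3mm}}

\title{Sharp Approximate Border Theorems for Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cite{vs2022} shows that, in one-to-one matching, an interim allocation satisfying the Border-type inequalities with coefficients in $\{0,1\}$ becomes realizable when scaled by $\frac12$. I determine the best possible scaling factor when the coefficients range over $\{0,1,\dots,k\}$, for every $k$. It is
\[
\alpha_k=\max_{\beta>0}\ \frac{\sum_{j=0}^{k-1}(j+2\beta)^{-1}}{\sum_{j=0}^{k-1}(j+\beta)^{-1}}.
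\]
Thus $\alpha_1=\frac12$, $\alpha_2=\frac{9}{16}$, and $\alpha_k=1-(1+o(1))/\log_2k$. The guarantee holds for any numbers of agents, items and types, and for any prior. The matching upper bound uses correlated types, and shows in particular that the factor $\frac12$ is optimal for the original inequalities. I also improve that factor for each fixed market size, and extend the guarantee to all intersections of two polymatroids.
\end{abstract}

\newpage

A designer who assigns items to privately informed agents chooses an assignment for every profile of types. Each agent's incentives, however, depend only on the \textit{interim allocation}: the probability of receiving each item, given the agent's own type. To optimize over interim allocations, the designer needs to know which of them are \textit{realizable}, that is, induced by some feasible rule.

With one item the answer is Border's theorem \citep{maskin1984,matthews1984,border1991,border2007}. The realizable set is described by linear inequalities whose coefficients are $0$ or $1$. Exact descriptions are also known under various other constraints \citep{che2013,zheng2022,lang2023}, but they do not cover one-to-one matching with general type spaces. For that problem, \cite{gopalan2018} rule out a computationally tractable exact description unless the polynomial hierarchy collapses. Approximate realizability can be tested algorithmically \citep{cai2012}, but such tests do not say how simple an explicit description can be.

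The closest earlier result is the approximate Border theorem of \cite{vs2022}. It states that if $Q$ satisfies the valid inequalities with coefficients in $\{0,1\}$, then $\frac12Q$ is realizable. To my knowledge this is the best factor previously known for general priors. It raises two questions. Is $\frac12$ the right constant? And how much better can one do with slightly richer inequalities?

This paper answers both (Theorem \ref{thm:main}). First, I show that the inequalities with coefficients in $\{0,\dots,k\}$ describe the realizable set up to an explicit factor $\alpha_k$. This factor exceeds $\frac12$ as soon as $k=2$, tends to $1$, and does not depend on the market. Second, I show that $\alpha_k$ is optimal for every $k$, including $k=1$. It follows that a uniform guarantee of $1-\varepsilon$ requires coefficients of size $2^{(1+o(1))/\varepsilon}$, and that this size suffices.

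The guarantee is proved by rounding an objective to integers at every scale, and rounding the dual prices along with it. Splitting weights by thresholds is familiar from reductions of weighted to unweighted matching \citep{crouch2014}. Weight ranges exponential in $1/\varepsilon$ also arise there \citep{gupta2013}, and \cite{bernstein2024} show that they are needed for disjoint weight classes but not for overlapping ones. Those results concern how to combine matchings in a given graph, rather than systems of inequalities. The proof of optimality borrows two ideas from elsewhere: the complemented Brunn--Minkowski inequality of \cite{milman2014}, of which I prove a discrete one-dimensional version, and the couplings of decreasing distributions studied by \cite{pebody2018}.

\section{Model}\label{sec:model}

I use the matching model of \cite{vs2022}. There are finite sets $I$ of agents and $N$ of items. Agent $i$ has a type in a finite set $T_i$. The profile $t$, also called the \textit{state}, is drawn from an arbitrary prior $\mu$ with marginals $\mu_i^\bullet$. Let
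\[
\TT=\{(i,\tau,n): i\in I,\ \tau\in T_i,\ \mu_i^\bullet(\tau)>0,\ n\in N\}.
\]
The \textit{ex-post polytope} $P^{XP}$ consists of the $\rho:I\times N\to\mathbb{R}_+$ whose row and column sums are at most $1$. Its vertices are the matchings. An \textit{allocation} $q$ selects $q(t,\cdot,\cdot)\in P^{XP}$ in each state. An \textit{interim allocation} is a function $Q:\TT\to\mathbb{R}_+$. It is \textit{realizable} if, for some allocation $q$,
\[
Q(i,\tau,n)=\E[q(t,i,n)\mid t_i=\tau]\qquad\forall\ (i,\tau,n)\in\TT .
\]

For a weight function $v:\TT\to\mathbb{R}_+$, write
\begin{gather*}
\ip{v}{Q}=\sum_{(i,\tau,n)\in\TT}v(i,\tau,n)\mu_i^\bullet(\tau)Q(i,\tau,n),\\
h_t(v)=\max_{\rho\in P^{XP}}\sum_{i,n}v(i,t_i,n)\rho(i,n),\qquad h(v)=\E[h_t(v)].
\end{gather*}
So $h(v)$ is the expected weight of a best matching. The function $h$ is monotone and subadditive.

\subsection{Preliminary observations}

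The arguments use three known facts.

\vst
\noindent\textbf{Fact 1.} $Q$ is realizable if and only if $\ip{v}{Q}\le h(v)$ for all $v\ge0$.

\vst
To see this, note that a linear objective can be maximized state by state, so the support function of the realizable polytope at an arbitrary real $v$ is $h(v^+)$ \citep{goeree2022,vs2022}. Since $\ip{v}{Q}\le\ip{v^+}{Q}$, the claim follows from the separating hyperplane theorem.

\vst
\noindent\textbf{Fact 2.} (Linear programming duality.) $h_t(v)$ is the minimum of $\sum_iu_i+\sum_np_n$ over \textit{surpluses} $u_i\ge0$ and \textit{prices} $p_n\ge0$ such that $u_i+p_n\ge v(i,t_i,n)$ for all $i,n$.

\vst
\noindent\textbf{Fact 3.} \citep[Section 4]{pebody2018} For any finite intervals of integers $J$ and $J'$, there is a joint distribution under which $X$ is uniform on $J$, $X'$ is uniform on $J'$, and $X+X'$ is uniform on $J+J'$.

\vst
Indeed, translate the intervals to $\{0,\dots,a\}$ and $\{0,\dots,b\}$. Draw a success probability uniformly from $[0,1]$, and let $X$ and $X'$ count the successes in $a$ trials and in $b$ further trials. A binomial variable with a uniform success probability is uniform, and this applies to $X$, $X'$ and $X+X'$.

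\section{Approximate characterization}\label{sec:main}

For an integer $k\ge1$, consider the condition
\begin{equation}\tag{BM$_k$}\label{eq:BMk}
\ip{v}{Q}\le h(v)\qquad\forall\ v:\TT\to\{0,1,\dots,k\}.
\end{equation}
If $v$ is the indicator of a set $A$, then $h_t(v)$ is the size of a largest matching inside $A$ in state $t$. So (BM$_1$) is exactly condition (BM) of \cite{vs2022}. Define
\begin{equation}\label{eq:alpha}
S_k(\beta)=\sum_{j=0}^{k-1}\frac1{j+\beta},\qquad \alpha_k=\max_{\beta>0}\frac{S_k(2\beta)}{S_k(\beta)}.
\end{equation}
For $k=1$ the ratio is identically $\frac12$. For $k\ge2$ it lies strictly between $\frac12$ and $1$, and tends to $\frac12$ as $\beta\to0$ and as $\beta\to\infty$. The maximum is therefore attained.

\begin{theorem}\label{thm:main}
Fix $k\ge1$.
\begin{enumerate}[i.]
\item In every market and under every prior, each realizable $Q$ satisfies \eqref{eq:BMk}. Conversely, if $Q$ satisfies \eqref{eq:BMk} then $\alpha_kQ$ is realizable.
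\item For every $\alpha>\alpha_k$ there are a market, a prior, and a $Q$ satisfying \eqref{eq:BMk} such that $\alpha Q$ is not realizable.
\end{enumerate}
\end{theorem}

The next result, proved in Appendix \ref{app:alpha}, describes the constants. Let $H_k=\sum_{j=1}^k1/j$.

\begin{proposition}\label{prop:alpha}
$\alpha_1=\frac12$ and $\alpha_2=\frac9{16}$. For all $k$,
\[
\frac{H_k}{H_k+2\ln2}\ \le\ \alpha_k\ \le\ 1-\frac1{\lceil\log_2k\rceil+2},
\]
and $(1-\alpha_k)\log_2k\to1$ as $k\to\infty$.
\end{proposition}

\subsection{Discussion of Theorem \ref{thm:main}}

Suppose that the designer's objective is concave in the interim allocation and payments, and vanishes when both are zero. Scaling these by a common factor preserves interim incentive compatibility and individual rationality for quasilinear expected-utility agents. The designer can therefore optimize subject to the incentive constraints and \eqref{eq:BMk}, and then scale the solution by $\alpha_k$. By part $i$, the result is a feasible mechanism that earns at least a fraction $\alpha_k$ of the optimum. As with (BM), the right-hand sides are expected matching values, and I make no claim about the cost of computing them.

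Part $ii$ applies to more than the particular system \eqref{eq:BMk}. Any valid inequality $\ip{v}{Q}\le b$ with integer coefficients $|v|\le k$ has $b\ge h(v^+)$, and so follows from \eqref{eq:BMk}. No system with such coefficients can guarantee more than $\alpha_k$.

\cite{vs2022} also shows that (BM) makes $\frac12Q$ a mixture of truncated greedy allocations, and that $\frac12Q$ is majorized by the greedy allocation for every order on $\TT$. Either statement, with $\alpha$ in place of $\frac12$, implies that $\alpha Q$ is realizable. (For the second, use Fact 1 and the order that sorts $v$.) Hence $\frac12$ is optimal in all three parts of that theorem.

\subsection{Theorem \ref{thm:main} proof: part $i$}

Necessity follows from Fact 1. For the converse, let $\beta$ attain the maximum in \eqref{eq:alpha}. For $x\ge0$ define
\[
\phi(x)=\#\{0\le j<k: j+2\beta\le x\},\qquad f(x)=\#\{0\le j<k: j+\beta\le x\}.
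\]
These functions satisfy
\begin{equation}\label{eq:round}
\phi(u+p)\le f(u)+f(p)\qquad\forall\ u,p\ge0 .
\end{equation}
This is clear if $f(u)+f(p)\ge k$. Otherwise $u<f(u)+\beta$ and $p<f(p)+\beta$, so $u+p<f(u)+f(p)+2\beta$, which gives \eqref{eq:round}. Moreover,
\begin{equation}\label{eq:scales}
\int_0^\infty\phi(x/s)\,ds=S_k(2\beta)\,x,\qquad\int_0^\infty f(x/s)\,ds=S_k(\beta)\,x .
\end{equation}

Fix $v\ge0$. For each $s>0$ the function $v_s=\phi(v/s)$ takes values in $\{0,\dots,k\}$. Let $(u,p)$ be optimal for $v$ in state $t$, as in Fact 2. By \eqref{eq:round} and the monotonicity of $\phi$, the surpluses $f(u_i/s)$ and prices $f(p_n/s)$ are feasible for $v_s$. Hence
\[
\int_0^\infty h_t(v_s)\,ds\le\int_0^\infty\Big(\sum_if(u_i/s)+\sum_nf(p_n/s)\Big)ds=S_k(\beta)\,h_t(v).
\]
If $Q$ satisfies \eqref{eq:BMk}, then
\[
S_k(2\beta)\ip{v}{Q}=\int_0^\infty\ip{v_s}{Q}\,ds\le\int_0^\infty h(v_s)\,ds\le S_k(\beta)\,h(v).
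\]
So $\ip{v}{\alpha_kQ}\le h(v)$ for all $v\ge0$, and Fact 1 applies. \hfill$\square$

\section{The bound cannot be tightened}\label{sec:tight}

The argument above rounds each weight without regard to the agent or item that carries it, and uses evenly spaced thresholds. To prove part $ii$, I show that neither choice loses anything in the worst case. I first identify distributions of surpluses and prices against which no rounding does better. I then build a market in which an agent's type reveals nothing about that agent's surplus.

\subsection{The least favorable prices}

The first lemma deals with roundings that need not be monotone. It is a discrete analogue of the inequality of \cite{milman2014} for the density $x^{-2}$.

\begin{lemma}\label{lem:sumset}
Let $U,V,W$ be sets of nonnegative integers with $0\in U\cap V$ and $W\cap(U+V)=\varnothing$. For all $r,s>0$,
\[
(r+s)^2\sum_{w\in W}\frac1{(w+1)^2}\ \le\ r^2\sum_{u\ge1,\,u\notin U}\frac1{u^2}+s^2\sum_{p\ge1,\,p\notin V}\frac1{p^2}.
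\]
\end{lemma}

\begin{proof}
Let $\bar U(x)$ and $\bar V(x)$ count the integers in $[0,x]$ that are missing from $U$ and from $V$. Let $W(x)$ count the elements of $W$ that are at most $x$. Nonempty finite sets of integers satisfy $|A+B|\ge|A|+|B|-1$. Applying this to $U\cap[0,x]$ and $V\cap[0,y]$ gives $W(x+y)\le\bar U(x)+\bar V(y)$ for integers $x,y\ge0$. Since $\lfloor rz\rfloor+\lfloor sz\rfloor\ge\lfloor(r+s)z\rfloor-1$, it follows that
\[
W\big((r+s)z-1\big)\le\bar U(rz)+\bar V(sz)\qquad\forall\ z>0 .
\]
Now integrate against $2z^{-3}dz$.
\end{proof}

The second lemma expresses the optimality of even spacing. It is proved in Appendix \ref{app:spacing}.

\begin{lemma}\label{lem:spacing}
Let $\beta$ attain the maximum in \eqref{eq:alpha}. Suppose that real numbers $\Gamma_0,\dots,\Gamma_{k-1}$ and $\delta_0,\dots,\delta_{k-1}$ satisfy $\Gamma_{j+j'}\le\delta_j+\delta_{j'}$ whenever $j+j'<k$. Then
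\[
\sum_{m=0}^{k-1}\frac{\Gamma_m}{(m+2\beta)^2}\le\alpha_k\sum_{j=0}^{k-1}\frac{\delta_j}{(j+\beta)^2}.
\]
\end{lemma}

Fix an integer $L\ge1$, and let $Z=3k+\sum_{u=1}^Lu^{-2}$. Define a probability distribution $\pi$ on $\{0,\dots,L\}$, and masses $\xi_1,\dots,\xi_L$, by
\[
\pi_0=\frac{3k}Z,\qquad\pi_u=\frac1{Zu^2}\quad(u\ge1),\qquad\xi_w=\frac2{\alpha_kZ(w+1)^2}.
\]
Since $\alpha_k\ge\frac12$ and $\sum_{w\ge1}(w+1)^{-2}<\frac34$, we have
\begin{equation}\label{eq:small}
k\sum_w\xi_w\le\pi_0\le1 .
\end{equation}
Also,
\begin{equation}\label{eq:ratio}
\frac{2\sum_uu\,\pi_u}{\sum_ww\,\xi_w}=\frac{\alpha_kH_L}{\sum_{w=1}^Lw/(w+1)^2}\longrightarrow\alpha_k\qquad\text{as }L\to\infty .
\end{equation}

\begin{lemma}\label{lem:template}
Let $f,g:\{0,\dots,L\}\to\{0,\dots,k\}$ and $\phi:\{1,\dots,L\}\to\{0,\dots,k\}$ satisfy $\phi(u+p)\le f(u)+g(p)$ whenever $1\le u+p\le L$. Then
\[
\sum_w\xi_w\phi(w)\le\sum_u\pi_uf(u)+\sum_p\pi_pg(p).
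\]
\end{lemma}

\begin{proof}
If $f(0)+g(0)\ge1$, this follows from \eqref{eq:small}. So assume $f(0)=g(0)=0$. For $0\le j<k$, let $U_j$ consist of the $u\le L$ with $f(u)\le j$, together with all integers above $L$. Define $V_j$ from $g$ in the same way, and let $W_j=\{w:\phi(w)>j\}$. For $j+j'<k$, the set $W_{j+j'}$ is disjoint from both $U_j+V_{j'}$ and $U_{j'}+V_j$. Put
\[
\Gamma_m=(m+2\beta)^2\sum_{w\in W_m}\frac1{(w+1)^2},\qquad
\delta_j=\frac{(j+\beta)^2}2\Big(\sum_{u\notin U_j}\frac1{u^2}+\sum_{p\notin V_j}\frac1{p^2}\Big).
\]
Apply Lemma \ref{lem:sumset} to $(U_j,V_{j'})$ with $(r,s)=(j+\beta,j'+\beta)$, and again with $j$ and $j'$ exchanged. Averaging the two inequalities gives $\Gamma_{j+j'}\le\delta_j+\delta_{j'}$. Lemma \ref{lem:spacing} then yields
\[
\sum_{w=1}^L\frac{\phi(w)}{(w+1)^2}\le\frac{\alpha_k}2\sum_{u=1}^L\frac{f(u)+g(u)}{u^2}.
\]
Multiply by $2/(\alpha_kZ)$.
\end{proof}

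\subsection{The market}

Let $\kappa=1/\min_u\pi_u$. Choose integers $d\ge1$ and $R>\kappa(dL+1)$ such that every $R\pi_p$ is an integer. There are $R$ agents and $R$ items. A type is a \textit{table} with $L$ rows and $d$ columns, filled with distinct items. Formally, it is an injective map $\tau:\{1,\dots,L\}\times\{1,\dots,d\}\to N$. Let $\Theta$ be the set of tables. The prior is generated as follows.
\begin{enumerate}
\item Draw a hidden price function $P:N\to\{0,\dots,L\}$, uniformly among those that give each price $p$ to exactly $R\pi_p$ items.
\item Independently for each agent $i$, draw a hidden surplus $u_i$ from $\pi$. Then draw $t_i$ uniformly among the tables in which, for each $w$, every item in row $w$ has price $(w-u_i)^+$.
\end{enumerate}
By symmetry among the items, $t_i$ is uniform on $\Theta$ and independent of $u_i$.

If item $n$ appears in row $w$ of $\tau$, set
\[
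v^*(i,\tau,n)=w,\qquad Q^*(i,\tau,n)=\xi_w/d .
\]
Set both to zero if $n$ does not appear in $\tau$. We always have $v^*(i,t_i,n)\le u_i+P(n)$, so by Fact 2
\begin{equation}\label{eq:gap}
h(v^*)\le2R\sum_uu\,\pi_u,\qquad\text{while}\qquad\ip{v^*}{Q^*}=R\sum_ww\,\xi_w .
\end{equation}
It remains to show that $Q^*$ nearly satisfies \eqref{eq:BMk}. I first do so with an additive error.

\begin{lemma}\label{lem:additive}
Fix $L$ and $\eta>0$. For suitable $d$ and $R$, every $v:\TT\to\{0,\dots,k\}$ satisfies $h(v)\ge\ip{v}{Q^*}-\eta R$.
\end{lemma}

\begin{proof}
The proof solves a relaxation in which supply constraints hold only on average, and then shows that little is lost by enforcing them ex post.

Write $\omega=(i,\tau)$ for an agent-table pair, and $v(\omega,w,j)=v(i,\tau,\tau(w,j))$. Let $\E_\omega$, $\E_j$ and $\E_n$ denote uniform averages over pairs, columns and items. Then
\[
\ip{v}{Q^*}=R\sum_w\xi_w\,\E_\omega\E_j\,v(\omega,w,j).
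\]

\vst
\noindent\textit{Step 1: the relaxation.} A \textit{plan} specifies numbers $y(\omega,u,w,j)\in[0,\kappa/d]$ for $0\le u\le w$. When agent $i$ has table $\tau$ and surplus $u$, she requests this amount of item $\tau(w,j)$, which then has price $w-u$. She requests nothing from rows $w<u$. Let $D_n$ be the total amount of item $n$ requested. A plan is \textit{admissible} if each agent always requests at most one unit in total, and $\E[D_n\mid P(n)=p]\le1$ for all $n,p$. Let $\mathrm{LP}$ be the largest expected $v$-weight requested under an admissible plan.

In the variables $y(\omega,u,w,j)\pi_u/|\Theta|$, this is a capacitated transportation problem. Each source $(\omega,u)$ has capacity $\pi_u/|\Theta|$, and each sink $(n,p)$ has capacity $\pi_p$. The variable indexed by $(\omega,u,w,j)$ is the flow from $(\omega,u)$ to $(\tau(w,j),w-u)$, and its capacity is $\kappa\pi_u/(d|\Theta|)$. The constraint matrix is totally unimodular and $v$ is integral, so the dual has an integral optimum \citep[Chapter 5]{schrijver2003}. Truncating that optimum at $k$, we obtain $f(\omega,u),g(n,p)\in\{0,\dots,k\}$ such that
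\begin{equation}\label{eq:dual}
\begin{split}
\frac{\mathrm{LP}}R={}&\E_\omega\sum_u\pi_uf(\omega,u)+\E_n\sum_p\pi_pg(n,p)\\
&+\sum_w\sum_{u\le w}\kappa\pi_u\,\E_\omega\E_j\big(v(\omega,w,j)-f(\omega,u)-g(\tau(w,j),w-u)\big)^+ .
\end{split}
\end{equation}

\vst
\noindent\textit{Step 2: the value of the relaxation.} For each $\omega$ and $n$, define
\[
\phi_{\omega,n}(w)=\min\Big\{k,\ \min_{0\le u\le w}\big[f(\omega,u)+g(n,w-u)\big]\Big\}.
\]
By Lemma \ref{lem:template}, the first line on the right of \eqref{eq:dual} is at least $\sum_w\xi_w\E_\omega\E_n\phi_{\omega,n}(w)$. Since $\kappa\pi_u\ge1\ge\xi_w$ and $v\le k$, the second line is at least
\[
\sum_w\xi_w\,\E_\omega\E_j\big[v(\omega,w,j)-\phi_{\omega,\tau(w,j)}(w)\big].
\]
Therefore
\[
\frac{\mathrm{LP}}R\ge\frac{\ip{v}{Q^*}}R-\sum_w\xi_w\,\E_\omega\big|\E_j\phi_{\omega,\tau(w,j)}(w)-\E_n\phi_{\omega,n}(w)\big| .
\]
Sort the items into at most $(k+1)^{L+1}$ classes according to the vector $g(n,\cdot)$. The number $\phi_{\omega,n}(w)\in[0,k]$ depends on $n$ only through its class. A row of a uniform table is a sample of $d$ items without replacement. So the frequency of each class in that row differs from its frequency in $N$ by at most $d^{-1/2}$ in expectation. Using \eqref{eq:small}, we conclude that
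\begin{equation}\label{eq:LPvalue}
\mathrm{LP}\ge\ip{v}{Q^*}-R\,(k+1)^{L+1}d^{-1/2}.
\end{equation}

\vst
\noindent\textit{Step 3: enforcing supply.} Follow an optimal plan, and discard the excess requests for each item. What remains is a point of $P^{XP}$, so
\begin{equation}\label{eq:overflow}
h(v)\ge\mathrm{LP}-k\sum_n\E(D_n-1)^+ .
\end{equation}
Fix $n$ and $p$, and condition throughout on $P(n)=p$. Write $D_n=\sum_iX_i$, where $X_i\in[0,\kappa/d]$ is the request of agent $i$. Since $\E D_n\le1$, we have $\sum_i\operatorname{Var}X_i\le\kappa/d$.

To bound the covariances, let $\sigma_i$ record $u_i$ and the cell of $t_i$, if any, that contains $n$. The price classes have fixed sizes, so the law of $\sigma_i$ given $P$ depends only on $P(n)$. Hence $\sigma_i$ and $\sigma_{i'}$ are independent for $i\ne i'$. The probability that $t_i$ contains $n$ is at most $dL\kappa/R$, and $X_i=0$ when it does not.

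Condition further on values of $\sigma_i$ and $\sigma_{i'}$ for which both tables contain $n$. The law of $(t_i,t_{i'})$ is invariant under permutations of $N\setminus\{n\}$. These permutations act transitively on the tables with $n$ in a given cell. They also act transitively on the pairs of such tables that share no other item. So each marginal is uniform, and the joint law agrees with the product of its marginals conditional on the event that no other item is shared.

Under either law, this event fails with probability at most
\[
\theta=\frac{(dL)^2}{R/\kappa-1}.
\]
Indeed, given $t_i$ (and $P$, in the case of the joint law), each remaining cell of $t_{i'}$ is uniform on a set of at least $R/\kappa-1$ items. The two laws are therefore within $\theta$ in total variation. Averaging over $\sigma_i$ and $\sigma_{i'}$ gives
\[
\operatorname{Cov}(X_i,X_{i'})\le\Big(\frac{dL\kappa}R\Big)^2\Big(\frac\kappa d\Big)^2\theta .
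\]
Thus $\operatorname{Var}D_n\le\kappa/d+L^2\kappa^4\theta$. Because $\E D_n\le1$, the expectation $\E(D_n-1)^+$ is at most the standard deviation of $D_n$. This holds for every $p$, so \eqref{eq:LPvalue} and \eqref{eq:overflow} give
\[
\frac{\ip{v}{Q^*}-h(v)}R\le(k+1)^{L+1}d^{-1/2}+k\sqrt{\kappa/d+L^2\kappa^4\theta}.
\]
The right side does not depend on $v$. It is below $\eta$ if we choose $d$ large and then $R$ large.
\end{proof}

\subsection{Theorem \ref{thm:main} proof: part $ii$}

An additive error says little about weight functions with small support. I handle these by superimposing many symmetric copies.

Fix $L$ and $\varepsilon\in(0,\frac12)$. Let $\underline\xi=\min_w\xi_w$, and take the market given by Lemma \ref{lem:additive} for $\eta=\varepsilon^2\underline\xi$. I claim that $(1-2\varepsilon)Q^*$ satisfies \eqref{eq:BMk}.

Let $\TT_w$ be the set of $(i,\tau,n)$ such that $n$ lies in row $w$ of $\tau$. Consider the group generated by permuting the agents, permuting the items, and permuting the columns of all tables simultaneously. It preserves $\mu$, $h$ and $Q^*$, and it acts transitively on each $\TT_w$.

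Take any $v:\TT\to\{0,\dots,k\}$. Let $s_w$ be the fraction of $\TT_w$ on which $v$ is positive, and let $s=\max_ws_w$. If $s=0$ then $\ip{v}{Q^*}=0$, and there is nothing to prove. Otherwise put $r=\lceil\varepsilon/s\rceil$, so that
\begin{equation}\label{eq:mass}
r\ip{v}{Q^*}\ge rsR\underline\xi\ge\varepsilon R\underline\xi .
\end{equation}
Let $v^1,\dots,v^r$ be images of $v$ under independent, uniformly random group elements. Let $\hat v$ be their pointwise maximum, which also takes values in $\{0,\dots,k\}$. Monotonicity and subadditivity give $h(\hat v)\le r\,h(v)$.

At a point of $\TT_w$, each $v^\ell$ has mean $\bar v_w$, the average of $v$ on $\TT_w$, and is positive with probability $s_w$. Counting only the outcomes in which exactly one copy is positive, we find that the mean of $\hat v$ at that point is at least
\[
r\bar v_w(1-s_w)^{r-1}\ge r\bar v_w\big(1-(r-1)s\big)\ge(1-\varepsilon)\,r\bar v_w .
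\]
Since $Q^*$ and the marginals $\mu_i^\bullet$ are constant on each $\TT_w$, it follows that $\E\ip{\hat v}{Q^*}\ge(1-\varepsilon)r\ip{v}{Q^*}$. Applying Lemma \ref{lem:additive} to $\hat v$, and then \eqref{eq:mass},
\[
r\,h(v)\ge(1-\varepsilon)\,r\ip{v}{Q^*}-\varepsilon^2\underline\xi R\ge(1-2\varepsilon)\,r\ip{v}{Q^*}.
\]
This proves the claim.

Now suppose that $\alpha(1-2\varepsilon)Q^*$ is realizable. By Fact 1 and \eqref{eq:gap},
\[
\alpha(1-2\varepsilon)\le\frac{2\sum_uu\,\pi_u}{\sum_ww\,\xi_w}.
\]
If $\alpha>\alpha_k$, then by \eqref{eq:ratio} this fails when $L$ is large and $\varepsilon$ is small. \hfill$\square$

\section{Extensions}

\subsection{Markets of a given size}

The markets of Section \ref{sec:tight} are large, and this is necessary. In any fixed market, the original condition (BM) gives a factor strictly above $\frac12$. With at most three items, for example, it gives $\frac23$.

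\begin{proposition}\label{prop:size}
Let $m\ge\min\{|I|,|N|\}$ be odd. If $Q$ satisfies (BM$_1$), then $\big(\frac12+\frac1{2m}\big)Q$ is realizable.
\end{proposition}

\begin{proof}
Fix $v\ge0$ and a state $t$. List optimal surpluses and prices in decreasing order as $u_{(0)}\ge u_{(1)}\ge\cdots$ and $p_{(0)}\ge p_{(1)}\ge\cdots$, padded with zeros. The function $\nu(s)=h_t(\mathbf 1\{v>s\})$ is nonincreasing, with values in $\{0,\dots,m\}$. Let $s_j$ be the length of the interval $\{s\ge0:\nu(s)>j\}$.

If $s\ge u_{(a)}+p_{(b)}$, then every pair of weight above $s$ involves one of the first $a$ agents or one of the first $b$ items, so $\nu(s)\le a+b$. Hence $s_{a+b}\le u_{(a)}+p_{(b)}$. By Fact 3, we can take $a$ and $b$ uniform on $\{0,\dots,\frac{m-1}2\}$ with $a+b$ uniform on $\{0,\dots,m-1\}$. Taking expectations,
\[
\int_0^\infty\nu(s)\,ds=\sum_{j=0}^{m-1}s_j\le\frac{2m}{m+1}\,h_t(v).
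\]
So (BM$_1$) gives $\ip{v}{Q}=\int_0^\infty\ip{\mathbf 1\{v>s\}}{Q}\,ds\le\frac{2m}{m+1}h(v)$, and Fact 1 applies.
\end{proof}

\subsection{Other capacity constraints}

Part $i$ uses little about one-to-one matching. The following extension covers many-to-many matching, as well as capacities that vary with the state. Here $h_t$ is defined using $P^{XP}(t)$.

\begin{proposition}\label{prop:poly}
Part $i$ of Theorem \ref{thm:main} holds whenever each $P^{XP}(t)$ is the intersection of two polymatroids on $I\times N$.
\end{proposition}

\begin{proof}
Fact 1 still holds, because each $P^{XP}(t)$ is closed downward in the nonnegative orthant. Fix $t$. Let $C_1,C_2$ be the rank functions of the two polymatroids, and $h^1,h^2$ their support functions. By linear programming duality, $h_t(v)$ is the minimum of $h^1(x^1)+h^2(x^2)$ over $x^1,x^2\ge0$ with $x^1+x^2\ge v(\cdot,t_\cdot,\cdot)$. Take a minimizing pair. With $\phi$, $f$ and $v_s$ as in Section \ref{sec:main}, inequality \eqref{eq:round} gives
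\[
h_t(v_s)\le h^1(f(x^1/s))+h^2(f(x^2/s)).
\]
The polymatroid greedy formula states that $h^r(x)=\int_0^\infty C_r(\{x\ge z\})\,dz$ for $x\ge0$ \citep[Chapter 44]{schrijver2003}. So $h^r(f(x^r/s))=\sum_{j<k}C_r(\{x^r\ge(j+\beta)s\})$, whose integral over $s$ is $S_k(\beta)h^r(x^r)$. Thus $\int_0^\infty h_t(v_s)\,ds\le S_k(\beta)h_t(v)$, and the proof concludes as before.
\end{proof}

\subsection{Independent types}

The types in Section \ref{sec:tight} are independent only conditional on the hidden prices. For $k=1$ some correlation is indispensable, as a standard rounding argument shows. Suppose that types are independent and $Q$ satisfies (BM$_1$). Let each agent request one item with the probabilities given by $Q$, and give each item to its highest-weight requester. If the expected number of requests for an item with weight above $s$ is $x\le1$, then there is such a request with probability at least $1-e^{-x}\ge(1-1/e)x$. By Fact 1, $(1-1/e)Q$ is realizable. See \cite{tang2022} for stronger rounding guarantees in a related vertex-weighted problem. I do not determine the optimal constants for independent types.

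\newpage
\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:spacing}}\label{app:spacing}

Write $K=k-1$ and $\alpha=\alpha_k$. For $0\le m\le K$, let $z_m=(m+2\beta)^{-2}$ and $y_m=\alpha(m+\beta)^{-2}$. Set $z_{K+1}=y_{K+1}=0$. The goal is to show that $\sum z_m\Gamma_m\le\sum y_m\delta_m$.

The first-order condition for $\beta$ is $\sum y_m=2\sum z_m$. The identity $\alpha S_k(\beta)=S_k(2\beta)$ reads $\sum(m+\beta)y_m=\sum(m+2\beta)z_m$. Together these give $\sum my_m=\sum mz_m$.

Following \cite{pebody2018}, I write the decreasing sequences $y$ and $z$ as mixtures of uniform distributions on initial intervals. The weights on $\{0,\dots,m\}$ are the positive numbers
\[
\tilde y_m=(m+1)(y_m-y_{m+1}),\qquad\tilde z_m=(m+1)(z_m-z_{m+1}),\qquad0\le m\le K,
\]
and they satisfy
\begin{equation}\label{eq:moments}
\sum\tilde y_m=2\sum\tilde z_m,\qquad\sum m\tilde y_m=\sum m\tilde z_m .
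\end{equation}
Let $F(a)$ be the average of $\delta_0,\dots,\delta_a$. Let $F_m:[0,m]\to\mathbb{R}$ be the largest convex function that is at most $F$ on $\{0,\dots,m\}$. It is linear between consecutive integers, and $F_m(m)=F(m)$.

\vst
\noindent\textit{Step 1: for each $m\le K$, the average of $\Gamma_0,\dots,\Gamma_m$ is at most $2F_m(m/2)$.}

This is the dual form of a special case of \citet[Theorem 4]{pebody2018}. I give a direct proof.

Choose integers $0\le a\le m/2\le b\le m$ and an affine function $\ell(x)=c+c'x$ such that $\ell\le F$ on $\{0,\dots,m\}$, with equality at $a$ and $b$. Then $\ell(m/2)=F_m(m/2)$. Subtract $c+2c'j$ from each $\delta_j$, and $2c+2c'j$ from each $\Gamma_j$. This preserves the hypothesis, replaces $F$ by $F-\ell$, and lowers the average of $\Gamma_0,\dots,\Gamma_m$ by $2\ell(m/2)$. So we may assume $\ell=0$. The partial sums of $\delta$ are then nonnegative up to $m$, and vanish at $a$ and $b$. We must show that $\Gamma_0+\dots+\Gamma_m\le0$. The following three cases cover all the indices.
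\begin{itemize}
\item By Fact 3, a uniform variable on $\{0,\dots,2a\}$ is the sum of two uniform variables on $\{0,\dots,a\}$. Since $\delta$ averages zero on the latter set, $\sum_{j\le2a}\Gamma_j\le0$.
\item Suppose $b>2a$. By Fact 3, we can take $Y$ uniform on $\{2a+1,\dots,b\}$ and $X$ uniform on $\{0,\dots,a\}$ such that $Y-X$ is uniform on $\{a+1,\dots,b\}$. Then $\E\Gamma_Y\le\E\delta_X+\E\delta_{Y-X}=0$, so $\sum_{2a<j\le b}\Gamma_j\le0$.
\item If $b<j\le m$, then $j\le2b$. Average $\Gamma_j\le\delta_x+\delta_{j-x}$ over $x\in\{j-b,\dots,b\}$. The sum of $\delta$ on this set is at most zero, so $\Gamma_j\le0$.
\end{itemize}

\vst
\noindent\textit{Step 2: reduction to convex test functions.}

For $c\le K$ and a function $G$ on $[0,c]$, define
\[
\Lambda_c(G)=\sum_{m\le c}\big[\tilde y_mG(m)-2\tilde z_mG(m/2)\big].
\]
On $[0,m]$ we have $F_m=F_K+\sum_{c=m}^{K-1}(F_c-F_{c+1})$. So by Step 1,
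\begin{align*}
\sum y_m\delta_m-\sum z_m\Gamma_m&\ge\sum_{m\le K}\big[\tilde y_mF_m(m)-2\tilde z_mF_m(m/2)\big]\\
&=\Lambda_K(F_K)+\sum_{c<K}\Lambda_c(F_c-F_{c+1}).
\end{align*}
For integers $l\ge0$, let $G_l(x)=(x-l)^+$. The function $F_K$ is an affine function plus a nonnegative combination of the $G_l$, and $\Lambda_K$ vanishes on affine functions by \eqref{eq:moments}.

Next let $l\le c$ be the last integer before $c+1$ at which $F_{c+1}$ equals $F$. Then $F_{c+1}$ agrees with $F_c$ on $[0,l]$, and is affine on $[l,c+1]$. So $F_c-F_{c+1}$ vanishes on $[0,l]$, and is nonnegative and convex on $[l,c]$. It is therefore also a nonnegative combination of $G_0,G_1,\dots$. Hence it suffices to prove that
\begin{equation}\label{eq:hinge}
\Lambda_c(G_l)\ge0\qquad\forall\ c\le K,\ l\ge0 .
\end{equation}

\vst
\noindent\textit{Step 3: \eqref{eq:hinge} holds for $c=K$.}

Put $\tilde z_m=0$ for $m\notin\{0,\dots,K\}$, and let
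\[
e_a=\tilde y_a-(\tilde z_{2a-1}+2\tilde z_{2a}+\tilde z_{2a+1}),\qquad0\le a\le K .
\]
If $G$ is linear between integers, then $\Lambda_K(G)=\sum_ae_aG(a)$. In particular $\sum e_a=\sum ae_a=0$.

It is enough to show that $\{a:e_a<0\}$ is an interval. If this set is empty, then every $e_a$ is zero. Otherwise, subtract from $G_l$ its chord over the interval, or a supporting line if the interval is a single point. This leaves $\Lambda_K(G_l)$ unchanged and makes every term of the sum nonnegative.

Let $a^*=\lceil K/2\rceil$. For $a>a^*$ we have $e_a=\tilde y_a>0$. To treat $a<a^*$, define
\[
\Delta_m=\frac1{(m+2\beta)^2}-\frac1{(m+1+2\beta)^2},\qquad
\rho_a=\frac{\Delta_{2a-1}-\Delta_{2a+1}}{\Delta_{2a}+\Delta_{2a+1}}\quad(a\ge1),
\]
and $\rho_0=0$. Then $\tilde y_a=4\alpha(a+1)(\Delta_{2a}+\Delta_{2a+1})$ for $a<a^*$. Also $\tilde z_m\ge(m+1)\Delta_m$ for $0\le m\le K$, with equality if $m<K$. Substituting, we get for $a<a^*$
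\begin{equation}\label{eq:sign}
e_a\le2(\Delta_{2a}+\Delta_{2a+1})\,\chi_a,\qquad\chi_a:=1-a\rho_a-2(1-\alpha)(a+1),
\end{equation}
with equality if $a<a^*-1$.

For $a\ge1$, put $x=2a+2\beta>2$. Direct computation gives
\[
1+\rho_a=\frac{x^3(x+2)^2}{(x-1)^2(x+1)^3},\qquad\text{and hence}\qquad\frac3{x-1}\le\rho_a\le\frac3{x-2}.
\]
After clearing denominators, the two bounds are the inequalities
\begin{align*}
x^3(x+2)-(x-1)(x+1)^3&=2x+1\ge0,\\
(x-1)^2(x+1)^4-x^3(x+2)^2(x-2)&=3x^4+4x^3-x^2+2x+1\ge0 .
\end{align*}
Using the lower bound at $a+1$ and the upper bound at $a$,
\[
(a+1)\rho_{a+1}\ge\frac{3a+3}{(x-2)+3}\ge\min\Big\{1,\frac{3a}{x-2}\Big\}\ge\min\{1,a\rho_a\}.
\]
The outer inequality also holds for $a=0$. Since $\alpha<1$, it follows that $\chi_a<0$ implies $\chi_{a+1}<0$. By \eqref{eq:sign}, the indices $a<a^*$ with $e_a<0$ form a final segment of $\{0,\dots,a^*-1\}$. So $\{a:e_a<0\}$ is an interval, whatever the sign of $e_{a^*}$.

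\vst
\noindent\textit{Step 4: \eqref{eq:hinge} holds for every $c$.}

Let $J_m=[m,m+1]$ for $m<K$, and $J_K=[K,\infty)$. Then
\[
\frac{\tilde y_m}{\tilde z_m}=\alpha\,\frac{\int_{J_m}(s+\beta)^{-3}\,ds}{\int_{J_m}(s+2\beta)^{-3}\,ds}.
\]
This ratio decreases in $m$, because $(s+2\beta)/(s+\beta)$ decreases in $s$. Now
\[
\Lambda_c(G_l)=\sum_{m\le c}\big[\tilde y_m(m-l)^+-\tilde z_m(m-2l)^+\big].
\]
The terms with $m\le2l$ are nonnegative. A term with $m>2l$ has the sign of $\frac{\tilde y_m}{\tilde z_m}\cdot\frac{m-l}{m-2l}-1$, which decreases in $m$. So the terms are nonnegative up to some index and negative thereafter. Their total is nonnegative by Step 3, and therefore so is every partial sum. \hfill$\square$

\section{Proof of Proposition \ref{prop:alpha}}\label{app:alpha}

The case $k=1$ is immediate. For $k=2$,
\[
\frac{S_2(2\beta)}{S_2(\beta)}=\frac{(1+4\beta)(1+\beta)}{2(1+2\beta)^2}=\frac9{16}-\frac{(2\beta-1)^2}{16(1+2\beta)^2}.
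\]
The general lower bound comes from $\beta=\frac12$, since $S_k(1)=H_k$ and $S_k(\frac12)=2H_{2k}-H_k\le H_k+2\ln2$.

For the upper bound, fix $\beta$ and let $D=S_k(\beta)-S_k(2\beta)$. This is a sum of positive terms, so $D\ge S_J(\beta)-S_J(2\beta)$ for every $1\le J\le k$. In particular $S_1(\beta)\le2D$. Moreover,
\[
S_J(2\beta)\le\sum_{j<J}\frac1{2\lfloor j/2\rfloor+2\beta}\le S_{\lceil J/2\rceil}(\beta),
\]
so $S_J(\beta)\le S_{\lceil J/2\rceil}(\beta)+D$. Starting from $J=k$, we reach $J=1$ after $\lceil\log_2k\rceil$ halvings. Thus $S_k(\beta)\le(\lceil\log_2k\rceil+2)D$, which is the stated bound.

Finally, for $k\ge2$ take $\beta=\lceil\ln k\rceil$. Then $D\le\sum_{j=\beta}^{2\beta-1}1/j\le\ln2+1/\beta$, and $S_k(\beta)\ge\ln(1+k/\beta)$. Hence $1-\alpha_k\le(1+o(1))/\log_2k$. Together with the upper bound on $\alpha_k$, this gives the limit. \hfill$\square$

\end{document}
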